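\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\lin}{\operatorname{span}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\PLS}{\mathrm{PLS}}
\newcommand{\PPAD}{\mathrm{PPAD}}

\begin{document}

\title{Computational Complexity of Computing a Proper Equilibrium of a Polytope Game}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We consider the task of computing a proper equilibrium of a game whose pure
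  strategies are the vertices of polytopes given by linear inequalities. This
  task was known to be $\NP$-hard. We prove that for two-player games it is
  complete for $\PPAD^{\NP}$, the class $\PPAD$ with an $\NP$ oracle. For
  zero-sum games and for $n$-player potential games it is $\FP^{\NP}$-complete.
  The oracle is needed only to optimize over the vertices lying off a given
  hyperplane. When that can be done efficiently, as for paths in acyclic
  networks and bases of matroids, the three upper bounds drop to $\PPAD$,
  polynomial time, and $\PLS$. All upper bounds come from one perturbation of
  the strategy space, which places an $\eps$-permutahedron on every basis of
  pure strategies.
\end{abstract}

\section{Introduction}

A recurring finding about refinements of Nash equilibrium is that they come at
no extra computational cost. For two-player games, membership in $\PPAD$ is
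known for quasi-perfect equilibria~\cite{MS10}, for proper equilibria of
bimatrix games~\cite{Sor12}, for quasi-proper equilibria~\cite{HL21}, and for
normal-form proper equilibria of extensive form games~\cite{ZAFBS26}. In each
case zero-sum games can be solved in polynomial time.

Myerson's proper equilibrium~\cite{Mye78} requires that a worse mistake be
infinitely less likely than a better one. It thus depends on the ranking of
\emph{all} pure strategies, which is a difficulty when there are exponentially
many. The standard model for this situation is the polytope game, where each
player picks a vertex of a polytope and utilities are multilinear. Extensive
form games, network congestion games, and Colonel Blotto games are examples. For
Nash equilibria this generality is harmless, since a best response is found by
linear programming. Zhang, Anagnostides, Fragkia, Balcan, and
Sandholm~\cite{ZAFBS26} discovered that properness behaves differently:
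computing a proper equilibrium of a two-player polytope game is $\NP$-hard. The
problem is therefore outside $\PPAD$ unless $\NP=\mathrm{coNP}$. This leaves two
questions, which are the subject of this paper. What is the complexity of the
problem, and which property of a polytope makes it hard?

\subsection{Contributions}

Our main tool is a convex perturbation of an arbitrary polytope game whose Nash
equilibria converge to proper equilibria as $\eps\to0$. It is defined for any
number of players. The powers of $\eps$ that occur are bounded by the dimension
of the polytope, however many vertices it has. A best response in the perturbed
game is found by the greedy algorithm, using only the following \emph{avoidance
problem}: find a best vertex among those not lying on a given hyperplane.

For two-player games given by linear inequalities, this places the computation
of an exact proper equilibrium in $\PPAD^{\NP}$. We prove matching hardness by
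letting the trembles of one player answer satisfiability queries posed by the
other. Hardness persists for approximation to any distance below $1/2$. For
zero-sum games we prove $\FP^{\NP}$-completeness.

When the avoidance problem has a polynomial time algorithm, we obtain
$\PPAD$-membership for two-player games and a polynomial time algorithm for
zero-sum games. We also prove a converse: once a player is given an outside
option, any algorithm for proper equilibria of zero-sum games solves the
avoidance problem.

For potential games with any number of players, we show that computing a pure
proper equilibrium is $\FP^{\NP}$-complete in general, and is in $\PLS$ when
avoidance is easy. The latter covers extensive form games and congestion games
on acyclic networks or matroids. We do not classify games with three or more
players that have no potential.

\subsection{Relation to previous work}

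Kohlberg and Mertens~\cite{KM86} obtained proper equilibria by restricting each
player to a permutahedron with geometrically decreasing coordinates, and
S{\o}rensen~\cite{Sor12} made this algorithmic for bimatrix games. Over
exponentially many pure strategies, best responses in this permutahedron are
$\#\mathrm{P}$-hard to compute~\cite{ZAFBS26}. Our starting point is the idea of
Hansen and Lund~\cite{HL21} of assembling the perturbed strategy space from
$\eps$-permutahedra of small dimension, so that only polynomially many powers of
$\eps$ occur. They use one permutahedron for each information set and obtain
quasi-proper equilibria. We use the same permutahedron, one for each basis of
pure strategies, and obtain proper equilibria with no tree structure at all.

The closest results are those of Zhang et al.~\cite{ZAFBS26}. We sharpen their
$\NP$-hardness theorem to completeness results, and we know of no earlier
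matching upper bounds. Their $\PPAD$-membership theorem for extensive form
games, and the zero-sum algorithm of Miltersen and S{\o}rensen~\cite{MS08},
concern one family of polytopes to which our upper bounds apply. Hou, Cao, and
Dang~\cite{HCD26} give a different perturbation for that family. Two devices
from~\cite{ZAFBS26} reappear below. Lemma~\ref{LEM:lift} extends their argument
for the hypercube, which uses affine dependencies to give the remaining
strategies fractional powers of $\eps$ as probabilities. Knapsacks of
half-integral capacity also occur in their hardness proofs.

Anagnostides et al.~\cite{ABFSTZ25} proved $\PLS$-completeness for pure perfect
equilibria of polytope potential games, and for pure proper equilibria when the
pure strategies are listed explicitly. Their classification has no entry for
proper equilibria of extensive form or polytope potential games, although the
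$\NP$-hardness result above originates in an earlier version of that paper.

The avoidance problem comes from work on the nucleolus, by K\"onemann and
Toth~\cite{KT20} for subspaces and by Ebert and Ellerbrock~\cite{EE26} for
hyperplanes. Replacing a symbolic $\eps$ by a small number is an established
technique, see~\cite{FGS18}. Our simulation of circuits uses the averaging
method of~\cite{DGP09,CDT09}.

\section{Preliminaries}

\subsection{Strategic Form Games}

In an $n$-player game in strategic form, Player~$i$ has a finite set $S_i$ of
pure strategies, and a mixed strategy is a distribution $\lambda_i$ on $S_i$. We
write $U_i(s;\lambda_{-i})$ for the expected utility of $s\in S_i$ against the
mixed strategies of the others.

\begin{definition}[Proper equilibrium~\cite{Mye78}]
  A distribution $\lambda$ on $S$ is \emph{$\eta$-proper} for $u:S\to\RR$ if it
  is positive everywhere and $\lambda(s)\le\eta\lambda(s')$ whenever
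  $u(s)<u(s')$. A profile is an $\eta$-proper equilibrium if each $\lambda_i$ is
  $\eta$-proper for $U_i(\cdot\,;\lambda_{-i})$. A proper equilibrium is a limit
  of $\eta$-proper equilibria along a sequence with $\eta\to0$.
\end{definition}

Proper equilibria exist, and each is a Nash equilibrium.

\subsection{Polytope Games}

In a \emph{polytope game} $\Gamma$, the set $S_i$ is the vertex set of a
rational polytope $X_i\subseteq\RR^{d_i}$, and each utility function is affine
in each player's point. Expected utilities then depend on $\lambda_i$ only
through its \emph{mean} $\sum_s\lambda_i(s)s\in X_i$. As in~\cite{ZAFBS26},
computing a proper equilibrium means computing its profile of means.

The game is \emph{explicit} if each $X_i$ is given by a list of rational
inequalities. Our upper bounds allow any encoding in which the elements of $S_i$
have polynomial size and can be recognized in polynomial time. The utilities of
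a two-player game are given by their coefficients. We write $2^{\poly}$ for a
number $2^{q(\abs{\Gamma})}$, where $q$ is a fixed polynomial. All norms are
maximum norms.

For the upper bounds we assume that the first coordinate of every point of $X_i$
is $1$, adding a coordinate if needed. Affine functions on $X_i$ are then
linear, and a two-player game has utilities $U_1=x^{\top}A_1y$ and
$U_2=y^{\top}A_2x$.

\begin{definition}[Avoidance problem]
  Given a strategy set $S\subseteq\QQ^d$ and vectors $u,a\in\QQ^d$, find
  $s\in S$ maximizing $u\cdot s$ subject to $a\cdot s\ne0$, or report that no
  $s\in S$ has $a\cdot s\ne 0$.
\end{definition}

By binary search, the avoidance problem can always be solved in polynomial time
with an $\NP$ oracle.

\subsection{Complexity Classes}

A reduction between search problems consists of polynomial time maps taking
instances forward and solutions back. As in~\cite{ZAFBS26}, a problem belongs to
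a class if it reduces to a complete problem of that class; its own solutions
need not be efficiently verifiable. The class $\PLS$~\cite{JPY88} captures the
search for a local optimum when feasibility, objective values, neighbors, and a
starting point are computable in polynomial time.

For an oracle $\Or$, the class $\FP^{\Or}$ consists of the problems solvable in
polynomial time with access to $\Or$. The class $\PPAD^{\Or}$ is defined by the
problem \textsc{EndOfTheLine}~\cite{Pap94}, with $\Or$-gates allowed in the
successor and predecessor circuits. The superscript $\NP$ stands for
$\Or=\textsc{Sat}$. In a proof of $\PPAD^{\Or}$-membership, the map $g$ taking
solutions back may itself use the oracle. Indeed, one can rename every node $v$
other than the source as $(v,g(v))$, and make all other names isolated.

Call a family of maps $f_I:[0,1]^k\to[0,1]^k$ an \emph{$\Or$-Brouwer family} if
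$f_I(z)$ is computable in $\FP^{\Or}$ from $I$ and rational $z$, and if $I$
determines in polynomial time the dimension $k$ in unary, and a Lipschitz
constant $\Lambda$ and an accuracy $\delta>0$ in binary. An \emph{almost fixed
point} is a rational $z$ with $\norm{f_I(z)-z}\le\delta$.

\begin{proposition}[cf.~\cite{Pap94,DGP09,EY10}]\label{PROP:brouwer}
  Finding an almost fixed point for an $\Or$-Brouwer family is in
  $\PPAD^{\Or}$. Conversely, every problem in $\PPAD^{\Or}$ has an
  $\Or$-Brouwer family such that a solution of $I$ is computable in $\FP^{\Or}$
  from $I$ and any almost fixed point of $f_I$.
\end{proposition}

The cited reductions are stated without an oracle. They use the given map or
circuits only by evaluating them, so they apply unchanged for every $\Or$.

\begin{proposition}[Krentel~\cite{Kre88}]\label{PROP:knapsack}
  Given nonnegative integers $a_1,\dots,a_m,b$, computing
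  $\max\{a\cdot w \mid w\in\{0,1\}^m,\ a\cdot w\le b\}$ is $\FP^{\NP}$-complete.
\end{proposition}

\subsection{Rational Polyhedra}

We use the following results from Gr\"otschel, Lov\'asz, and
Schrijver~\cite[Chapters~5 and~6]{GLS88}. For polyhedra defined by inequalities
of polynomial size each, linear optimization and separation are polynomial time
equivalent. This includes polytopes whose vertices have polynomial size. For a
polytope, either oracle lets us find a vertex, and write a given point as a
convex combination of affinely independent vertices. Finally, a rational number
with denominator at most $H$ can be recovered by continued fractions from any
approximation with error less than $1/(2H^2)$.

We also need a simple estimate. Let $P$ be an integer polynomial whose
coefficients have absolute values summing to at most $H$. If $\eps^j$ divides
$P$, and $c$ is the coefficient of $\eps^j$, then
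\begin{equation}\label{EQ:small}
  \abs{P(\eps)/\eps^j-c}\le H\eps \qquad\text{for } 0<\eps\le1 \enspace.
\end{equation}
In particular, the sign of $P(\eps)$ is constant for $0<\eps<1/H$.

\section{Two-Player Games}

This section establishes $\PPAD^{\NP}$-completeness for two-player games and
$\FP^{\NP}$-completeness for zero-sum games. We first define the perturbed game
and prove it correct, for any number of players. The upper bounds come next,
followed by the lower bounds and by the cases where no oracle is needed.

Let $S\subseteq\QQ^d$ be a finite set of vectors with first coordinate $1$, and
let $r$ be its rank. A \emph{basis} of $S$ is an ordered tuple
$B=(s_1,\dots,s_r)$ of linearly independent elements of $S$. Throughout,
$0<\eps\le1/3$.

\begin{definition}[Perturbed game]
  Let $\omega_k=\eps^{k-1}$ for $2\le k\le r$, and let
  $\omega_1=1-(\omega_2+\dots+\omega_r)$. For a basis $B=(s_1,\dots,s_r)$ put
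  \[
    p_\eps(B)=\sum_{k=1}^r\omega_ks_k=s_1+\sum_{k=2}^r\eps^{k-1}(s_k-s_1)
    \enspace,
  \]
  and let $\Pi_\eps(S)$ be the convex hull of the points $p_\eps(B)$ over all
  bases $B$ of $S$. The game $\Gamma_\eps$ is obtained from $\Gamma$ by
  restricting Player~$i$ to $\Pi_\eps(S_i)\subseteq X_i$.
\end{definition}

Note that $\omega_1>\dots>\omega_r>0$. The reorderings of one basis span a copy
of the $\eps$-permutahedron denoted $\Pi_\eps(1,0,r)$ in~\cite{HL21}, and
$\Pi_\eps(S)$ is the convex hull of all these copies.

Call a basis \emph{greedy} for $u\in\RR^d$ if
\begin{equation}\label{EQ:greedy}
  u\cdot s_k\ge u\cdot s \qquad\text{for all $k$ and all }
  s\in S\setminus\lin(s_1,\dots,s_{k-1}) \enspace.
\end{equation}
This condition is linear in $u$ and does not involve $\eps$. A vector lies
outside a subspace exactly when it has nonzero inner product with some member of
a given basis of the orthogonal complement. Hence at most $d$ avoidance problems
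give a best element of $S$ outside a subspace. With polynomially many avoidance
problems we can thus construct a greedy basis, or find an inequality
of~\eqref{EQ:greedy} that a given basis violates.

The first lemma is a form of the classical optimality of the greedy algorithm
for matroids~\cite{Edm71}.

\begin{lemma}\label{LEM:greedy}
  The point $p_\eps(B)$ maximizes $u$ over $\Pi_\eps(S)$ if and only if $B$ is
  greedy for $u$.
\end{lemma}
\begin{proof}
  Let $(g_1,\dots,g_r)$ be any greedy basis and put $t_k=u\cdot g_k$, so that
  $t_1\ge\dots\ge t_r$. Every element of value above $t_k$ lies in
  $\lin(g_1,\dots,g_{k-1})$. Hence the $k$-th largest value in any basis
  $B=(s_1,\dots,s_r)$ is at most $t_k$. The weights are positive and strictly
  decreasing, so $u\cdot p_\eps(B)\le\sum_k\omega_kt_k$, with equality exactly
  when $u\cdot s_k=t_k$ for all $k$. In particular, greedy bases are optimal.

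  Suppose now that equality holds for $B$, and that $u\cdot s>t_k$. Let $j<k$ be
  the number of indices $l$ with $t_l>t_k$. As $t_{j+1}=t_k$, the space
  $\lin(g_1,\dots,g_j)$ contains $s$ and $s_1,\dots,s_j$. By dimension it equals
  $\lin(s_1,\dots,s_j)$. So $s\in\lin(s_1,\dots,s_{k-1})$, and $B$ is greedy.
\end{proof}

A greedy basis ranks only $r$ pure strategies. The next lemma shows that all the
others can be fitted in without moving the mean.

\begin{lemma}\label{LEM:lift}
  Let $N\ge\abs{S}$, and let $\eps$ be sufficiently small in terms of $S$ and
  $N$. For every $u$, each maximizer of $u$ over $\Pi_\eps(S)$ is the mean of a
  distribution on $S$ that is $3\eps^{1/N}$-proper for $u$.
\end{lemma}
\begin{proof}
  The distributions that are $3\eps^{1/N}$-proper for $u$ form a convex set. By
  Lemma~\ref{LEM:greedy} it is therefore enough to treat $p_\eps(B)$ for a
  greedy basis $B=(s_1,\dots,s_r)$.

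  List $S$ by nonincreasing value of $u$. Among elements of equal value, put
  those of $B$ first, in the order of $B$. The list starts with $s_1$. Let block
  $k$ consist of $s_k$ and the elements after it, up to but excluding
  $s_{k+1}$. Every $s$ in block $k$ lies in $\lin(s_1,\dots,s_k)$. This is clear
  if $k=r$ or $s=s_k$, and otherwise it follows from $u\cdot s>u\cdot s_{k+1}$
  and~\eqref{EQ:greedy}. Write $s=\sum_{l\le k}c_l(s)s_l$, with $c_l(s)=0$ for
  $l>k$. There are finitely many bases, so $\abs{c_l(s)}\le\kappa$ for a
  constant $\kappa$ depending only on $S$.

  Put $\theta=\eps^{1/N}$, and give the successive elements of block $k$ the
  weights $\mu(s)=\eps^{k-1},\eps^{k-1}\theta,\eps^{k-1}\theta^2,\dots$. A block
  has at most $N$ elements, so each weight in the whole list is at most $\theta$
  times the previous one. Define
  \[
    \lambda(s)=\mu(s)\ \text{ for } s\notin B \enspace,\qquad
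    \lambda(s_l)=\omega_l-\sum_{s\notin B}\mu(s)c_l(s) \enspace.
  \]
  Then $\sum_s\lambda(s)s=p_\eps(B)$, and the first coordinate of this equation
  gives $\sum_s\lambda(s)=1$. If $s\notin B$ and $c_l(s)\ne0$, then $s$ comes
  after $s_l$, so $\mu(s)\le\theta\mu(s_l)$. Hence
  \[
    \abs{\lambda(s_l)-\mu(s_l)}\le(2\eps+N\kappa\theta)\mu(s_l)\le\mu(s_l)/2
  \]
  for small $\eps$. Thus $\mu/2\le\lambda\le3\mu/2$ on all of $S$, and $\lambda$
  is positive. If $u\cdot s<u\cdot s'$, then $s$ comes after $s'$, and
  $\lambda(s)\le3\theta\lambda(s')$.
\end{proof}

\begin{proposition}\label{PROP:limit}
  Every limit point of Nash equilibria of $\Gamma_\eps$, as $\eps\to0$, is the
  profile of means of a proper equilibrium of $\Gamma$.
\end{proposition}
\begin{proof}
  Let $N=\max_i\abs{S_i}$. In an equilibrium $x$ of $\Gamma_\eps$, each $x_i$
  maximizes the linear function $U_i(\cdot\,;x_{-i})$ over $\Pi_\eps(S_i)$.
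  Replace each $x_i$ by the distribution from Lemma~\ref{LEM:lift}. No mean
  changes, so no utility changes, and we obtain a $3\eps^{1/N}$-proper
  equilibrium. Now pass to a subsequence along which these distributions
  converge.
\end{proof}

Lemma~\ref{LEM:lift} may need a doubly exponentially small $\eps$. Our
algorithms avoid such numbers. They solve $\Gamma_\eps$ for one value of
polynomial size, and the solution then extends to all smaller values.

Let $\Gamma$ have two players, and put $m=d_1+d_2+1$. Given bases
$B^1,\dots,B^m$ of $S_1$ and $C^1,\dots,C^m$ of $S_2$, let $E(\eps)$ be the
following system in the unknowns $\alpha,\beta\in\RR^m$. It requires that
$\alpha$ and $\beta$ are probability vectors and that, with
\[
  x=\sum_j\alpha_j\,p_\eps(B^j) \qquad\text{and}\qquad
  y=\sum_j\beta_j\,p_\eps(C^j) \enspace,
\]
every $B^j$ satisfies~\eqref{EQ:greedy} for $u=A_1y$, and every $C^j$
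satisfies~\eqref{EQ:greedy} for $u=A_2x$. By Lemma~\ref{LEM:greedy}, any solution
gives a Nash equilibrium $(x,y)$ of $\Gamma_\eps$.

The system $E(\eps)$ consists of linear inequalities, possibly exponentially
many, in only $2m$ unknowns. Each coefficient is a polynomial in $\eps$ of degree
less than $m$ with coefficients of polynomial size. Clear denominators in each
row. There is then a number $H=2^{\poly}$, independent of the chosen bases, such
that in every minor of the augmented matrix the absolute values of the
coefficients sum to at most $H$. We take $H$ to bound also the numerators and
denominators of all coordinates of pure strategies, and we fix
$\eps^*=1/(16H^3)$.

\begin{lemma}\label{LEM:round}
  Given bases for which $E(\eps^*)$ is feasible, an exact proper equilibrium of
  $\Gamma$ can be computed in polynomial time with an oracle for the avoidance
  problem.
\end{lemma}
\begin{proof}
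  The oracle lets us separate over $E(\eps^*)$, so we can compute a vertex
  $\xi^*$ of its solution set. This vertex is determined by $2m$ linearly
  independent tight constraints. By Cramer's rule, making the same constraints
  tight in $E(\eps)$ gives a point $\xi(\eps)$ with coordinates
  $P_l(\eps)/P_0(\eps)$, where the $P_l$ are minors up to sign. The slack of any
  other constraint at $\xi(\eps)$ is also, up to sign, a minor divided by $P_0$.
  By~\eqref{EQ:small} all minors have constant sign on $(0,\eps^*]$. Hence
  $\xi(\eps)$ is defined and solves $E(\eps)$ on this whole interval.

  Let $c_0\eps^j$ be the lowest term of $P_0$. Since $0\le\xi_l(\eps)\le1$, the
  power $\eps^j$ divides $P_l$. So $\xi_l(\eps)$ tends to $c_l/c_0\in[0,1]$,
  where $c_l$ is the coefficient of $\eps^j$ in $P_l$. We have
  $1\le\abs{c_0}\le H$, and~\eqref{EQ:small} gives
  \[
    \abs{\xi^*_l-c_l/c_0}\le\frac{2H\eps^*}{1-H\eps^*}\le4H\eps^*=\frac1{4H^2}
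    \enspace.
  \]
  Continued fractions therefore recover the limit $(\alpha,\beta)$ of
  $\xi(\eps)$ from $\xi^*$. As $p_\eps(B)$ tends to the first element of $B$, we
  obtain the limit of the corresponding equilibria of $\Gamma_\eps$. It is a
  proper equilibrium by Proposition~\ref{PROP:limit}.
\end{proof}

\begin{theorem}\label{THM:upper}
  Consider a class of two-player polytope games whose avoidance problems are in
  $\FP^{\Or}$. Computing an exact proper equilibrium is in $\PPAD^{\Or}$, and for
  zero-sum games it is in $\FP^{\Or}$.
\end{theorem}
\begin{proof}
  By Lemma~\ref{LEM:round} it suffices to find bases that make $E(\eps^*)$
  feasible. For given bases, consider the least $t\ge0$ such that some
  probability vectors $\alpha,\beta$ violate every inequality~\eqref{EQ:greedy}
  of the system by at most $t$. It is attained at a vertex of a linear program
  with $2m+1$ unknowns and constraints of polynomial size. So there is
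  $\gamma=2^{-\poly}$, independent of the bases, such that $t\le\gamma$ implies
  $t=0$.

  Let $K=[-H,H]^{d_1+d_2}$, which contains $X_1\times X_2$. Take the Kuhn
  triangulation of $K$ over a grid of width $h=2^{-\poly}$, to be fixed below.
  For a grid point $g=(g_1,g_2)$, let $B(g)$ and $C(g)$ be the greedy bases for
  $A_1g_2$ and $A_2g_1$ returned by a fixed deterministic algorithm. Put
  \[
    f(g)=\bigl(p_{\eps^*}(B(g)),\,p_{\eps^*}(C(g))\bigr) \enspace,
  \]
  and extend $f$ affinely to each simplex. The map $f:K\to K$ can be evaluated
  in $\FP^{\Or}$ and has Lipschitz constant at most $2Hm/h$. By
  Proposition~\ref{PROP:brouwer}, finding $z$ with $\norm{f(z)-z}\le h$ is in
  $\PPAD^{\Or}$.

  Let $g^1,\dots,g^m$ be the vertices of a simplex containing $z$. Take
  $B^j=B(g^j)$ and $C^j=C(g^j)$, and let both $\alpha$ and $\beta$ be the
  barycentric coordinates of $z$. Then $(x,y)=f(z)$ is within distance $2h$ of
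  every $g^j$. The inequalities~\eqref{EQ:greedy} for $B^j$ and $C^j$ hold with
  $g^j$ in place of $(x,y)$, and their coefficients are bounded by $2^{\poly}$
  independently of $h$. For a suitable $h$ they are thus violated at $(x,y)$ by
  at most $\gamma$. Hence $E(\eps^*)$ is feasible.

  Now let the game be zero-sum. By Lemma~\ref{LEM:greedy} we can optimize, and
  hence separate, over both sets $\Pi_{\eps^*}(S_i)$. We can therefore maximize
  $v$ subject to $x\in\Pi_{\eps^*}(S_1)$ and $v\le x^{\top}A_1y$ for all
  $y\in\Pi_{\eps^*}(S_2)$, and do likewise for Player~2. This gives an
  equilibrium of $\Gamma_{\eps^*}$. Write each of its strategies as a convex
  combination, with positive weights, of at most $m$ vertices.

  A vertex $p=p_{\eps^*}(B)$ reveals its basis. Indeed, $p$ is within
  $4H\eps^*$ of $s_1$, so continued fractions give $s_1$. Then
  $s_1+(p-s_1)/\eps^*$ is within $4H\eps^*$ of $s_2$, and so on. Every vertex
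  used is a best response, so its basis is greedy by Lemma~\ref{LEM:greedy}.
  These bases, repeated if there are fewer than $m$, make $E(\eps^*)$ feasible.
\end{proof}

We turn to the lower bounds, where we drop the constant first coordinate. They
rest on the next lemma, which shows how the answer to an avoidance problem
becomes visible in every proper equilibrium.

Suppose that $X_1=Q\times Q'$, where $Q'$ may be a point. Against a fixed $y$,
the utility of Player~1 is a sum of one term for each factor. We may thus compare
vertices of $Q$ by their utility against $y$. Suppose also that one factor of
$X_2$ is an interval with coordinate $v$, and that the coefficient of $v$ in
$U_2$ is an affine function $\varphi$ of Player~1's point in $Q$.

\begin{lemma}\label{LEM:sign}
  Let $(x,y)$ be a proper equilibrium, and assume that $\varphi$ does not vanish
  on all of $Q$. Among the vertices of $Q$ with $\varphi\ne0$, consider those
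  that are best against $y$. If all of them have $\varphi>0$, then $v$ is at the
  upper end of its interval. If all of them have $\varphi<0$, then $v$ is at the
  lower end.
\end{lemma}
\begin{proof}
  By symmetry we treat the first case. Let $(x^\eta,y^\eta)\to(x,y)$ be the
  means of $\eta$-proper equilibria, and let $\lambda$ be the marginal
  distribution of Player~1 on the vertices of $Q$. Summing over the vertices of
  $Q'$ shows that $\lambda$ is $\eta$-proper for the utility of $Q$ against
  $y^\eta$.

  Let $q$ be one of the best vertices in the statement. Every vertex with
  $\varphi<0$ is strictly worse than $q$ against $y$, and hence against $y^\eta$
  for small $\eta$. So for small $\eta$,
  \[
    \varphi(x^\eta)\ge\lambda(q)\Bigl(\varphi(q)-\eta\sum_{q'}\abs{\varphi(q')}\Bigr)>0
    \enspace,
  \]
  where $q'$ ranges over the vertices of $Q$. Player~2 then strictly prefers the
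  upper end of the interval, and chooses the lower end with probability at most
  $\eta$.
\end{proof}

\begin{definition}[Knapsack pyramid]
  For $a\in\ZZ^m$ and $b\in\ZZ$, let $\mathcal{C}(a,b)$ be the cone of all
  $(w,t,\rho)\in\RR^m\times\RR\times\RR$ with
  \[
    t,\rho\ge0 \enspace,\qquad 0\le w_j\le t\ \text{ for all } j \enspace,\qquad
    \sigma:=(b+\tfrac12)t-a\cdot w\ge0 \enspace.
  \]
  Let $Q(a,b)$ be its section by the hyperplane $t+\rho=1$.
\end{definition}

The polytope $Q(a,b)$ is a pyramid over a cube cut by one halfspace. Its
vertices are of three kinds. The \emph{apex} $(0,0,1)$ has $\sigma=0$ and
$\rho=1$. The \emph{tight} vertices have $\sigma=\rho=0$. At any other vertex
the cut is inactive, so it is a vertex of the cube. These \emph{slack} vertices
are exactly the points $(w,1,0)$ with $w\in\{0,1\}^m$ and $a\cdot w\le b$, and
they have $\sigma\in\{\frac12,\frac32,\dots\}$. Thus $\sigma-\rho$ is negative at
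the apex, zero at tight vertices, and positive at slack vertices.

\begin{theorem}\label{THM:main}
  Computing a proper equilibrium of an explicit two-player polytope game is
  $\PPAD^{\NP}$-complete. It is already $\PPAD^{\NP}$-hard to compute a point at
  distance less than $1/2$ from a proper equilibrium.
\end{theorem}
\begin{proof}
  Membership follows from Theorem~\ref{THM:upper}. For hardness we build a game
  in which $X_2$ is a product of unit intervals, and $X_1$ is a product of unit
  intervals and knapsack pyramids. The coordinate of an interval is called a
  \emph{variable}. Every variable is the output of exactly one gate, and the
  utilities are the sums of the terms contributed by the gates. We first describe
  the gates and then the circuit.

  A \emph{threshold gate} has an output $v$, and an affine function $\ell$ of
  the variables of the player who does not own $v$. It adds $v\ell$ to the
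  utility of the owner of $v$. In any Nash equilibrium, $v=1$ if $\ell>0$, and
  $v=0$ if $\ell<0$. For each variable $v$ of Player~2 we give Player~1 a
  \emph{mirror} $\bar v$, with $\ell=v-\frac12$. Then $\bar v=v$ whenever
  $v\in\{0,1\}$. The choice $\ell=\frac32-\bar v_1-\bar v_2$ now yields a
  \textsc{Nand} gate on the variables of Player~2.

  A \textsc{Sat} gate has inputs $\zeta_1,\dots,\zeta_q$ and an output $v$, all
  owned by Player~2. To build it, compute $a\in\ZZ^m$ and $b\in\ZZ$ with the
  following property: a string $\zeta\in\{0,1\}^q$ encodes a satisfiable formula
  if and only if it extends to some $w\in\{0,1\}^m$ with $a\cdot w=b$. This is
  the usual reduction to subset sum. Take a circuit that checks a given
  assignment for $\zeta$. Express $e=e_1\wedge e_2$ as $e_1+e_2=2e+e'$ with a
  fresh bit $e'$, express $e=\neg e_1$ as $e+e_1=1$, and require the output to be
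  $1$. Then add up the equations, the $i$-th multiplied by $10^i$.

  Give Player~1 a new factor $Q(a,b)$. Add $v(\sigma-\rho)$ to $U_2$, and
  subtract from $U_1$ the loss
  \[
    \sigma+\rho+2\sum_{j=1}^q\bigl(w_j(1-\zeta_j)+(t-w_j)\zeta_j\bigr) \enspace.
  \]
  Suppose that $\zeta\in\{0,1\}^q$ in a proper equilibrium. The apex has loss
  $1$. A slack vertex has loss $\frac12$ if $w$ extends $\zeta$ and
  $a\cdot w=b$, and otherwise it has loss at least $\frac32$. By
  Lemma~\ref{LEM:sign}, $v=1$ if $\zeta$ is satisfiable and $v=0$ if it is not.
  We can therefore build any Boolean circuit with \textsc{Sat} gates into the
  game. In a proper equilibrium its outputs are correct whenever its inputs are
  Boolean.

  Now take an instance of a problem in $\PPAD^{\NP}$, and let
  $f,k,\Lambda,\delta$ be given by Proposition~\ref{PROP:brouwer}. Choose
  $h=2^{-M}\le1/2$ with $(\Lambda+2)h\le\delta$. Let $F$ be a circuit with
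  \textsc{Sat} gates, of polynomial size, whose input is a point
  $g\in\{0,h,\dots,1-h\}^k$ in binary. It outputs bits $o_1,\dots,o_k$, with
  $o_l=1$ exactly when $f_l(g)>g_l$. It also outputs a string, which solves the
  given instance whenever $g$ is an almost fixed point.

  Give Player~1 variables $z_1,\dots,z_k$. Put $T=(k+1)^2$ and define the
  \emph{samples}
  \[
    z^j=(1-h)z+\frac{jh}{T+1}(1,\dots,1)\in(0,1)^k \enspace,\qquad j=1,\dots,T
    \enspace.
  \]
  For each $j$ and $l$, give Player~2 variables $\beta_1,\dots,\beta_M$, where
  $\beta_i$ is the output of a threshold gate with
  $\ell=z^j_l-2^{-i}-\sum_{i'<i}2^{-i'}\bar\beta_{i'}$. Feed the variables of
  sample $j$ into a separate copy of $F$, with output bits $o^j_l$. Finally, let
  $z_l$ be the output of a threshold gate with $\ell=\sum_j(o^j_l-\frac12)$.

  Fix a proper equilibrium. Call a sample \emph{good} if none of its coordinates
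  is a multiple of $h$. For each $l$, the numbers $z^1_l<\dots<z^T_l$ span less
  than $h$, so at most $k$ samples are not good. For a good sample, induction on
  $i$ shows that no threshold is zero and that the $\beta_i$ are the binary
  digits of $g^j_l=h\lfloor z^j_l/h\rfloor$. Its copy of $F$ is thus evaluated
  correctly at $g^j$. For good $j$ and $j'$ we have $\norm{g^j-g^{j'}}\le h$ and
  $\norm{g^j-z}\le2h$.

  We claim that $g^j$ is an almost fixed point for every good $j$. Suppose that
  $f_l(g^j)-g^j_l>\delta$. By the Lipschitz bound, $o^{j'}_l=1$ for all good
  $j'$. Since $T>2k$, this forces $z_l=1$. But then
  $f_l(g^j)>1-2h+\delta\ge1$, which is impossible. In the same way,
  $f_l(g^j)-g^j_l<-\delta$ would force $z_l=0$ and $f_l(g^j)<0$.

  So every good sample outputs a solution. Each coordinate of $g^j$ is
  nondecreasing in $j$ and changes at most once, so there are at most $k+1$
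  distinct points $g^j$. There are at least $T-k>k(k+1)$ good samples, so some
  $k+1$ of them output the same string. Conversely, a string output by $k+1$
  samples is output by a good one. Given a point at distance less than $1/2$
  from the equilibrium, round all output variables to bits. This restores the
  outputs of the good samples, and any string occurring at least $k+1$ times is
  a solution.
\end{proof}

\begin{theorem}\label{THM:zerosum}
  Computing a proper equilibrium of an explicit two-player zero-sum polytope
  game is $\FP^{\NP}$-complete, even if Player~2 has two pure strategies.
\end{theorem}
\begin{proof}
  Membership follows from Theorem~\ref{THM:upper}. Let $a,b$ be as in
  Proposition~\ref{PROP:knapsack}, and write the optimum as $b-D$. The least
  value of $\sigma$ at a slack vertex of $Q(a,b)$ is $D+\frac12$. Let
  $X_1=Q(a,b)$, $X_2=[0,1]$, and $U_2=-U_1=y\sigma+(1-y)\rho$.

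  Apply Lemma~\ref{LEM:sign} with $\varphi=\sigma-\rho$ to a proper equilibrium.
  If $y(D+\frac12)<1-y$, it gives $y=1$, a contradiction. If
  $y(D+\frac12)>1-y$, it gives $y=0$, again a contradiction. Hence
  $y=1/(D+\frac32)$, which determines $D$.
\end{proof}

For many familiar strategy sets no oracle is needed. Algorithms of the following
kind are known from work on the nucleolus~\cite{KT20,EE26}. We include the short
proofs.

\begin{lemma}\label{LEM:easy}
  The avoidance problem is solvable in polynomial time for the pure realization
  plans of a player with perfect recall, for the source-to-sink paths of an
  acyclic digraph, and for the bases of a matroid with a polynomial time
  independence test.
\end{lemma}
\begin{proof}
  Fix $u$ and $a$. Say that $R\subseteq F$ \emph{represents} a finite set $F$ of
  vectors if, for every $c$, it contains a best element of
  $\{s\in F\mid a\cdot s\ne c\}$ whenever that set is nonempty. This relation is
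  transitive. Every $F$ is represented by at most two elements: a best one, and a
  best one with a different value of $a\cdot s$.

  If $R$ and $R'$ represent $F$ and $F'$, then $R\cup R'$ represents
  $F\cup F'$. Also $R+R'$ represents $F+F'$. Indeed, if $a\cdot(s+s')\ne c$, we
  may replace $s$ by an element of $R$ that is at least as good and avoids the
  value $c-a\cdot s'$, and then replace $s'$ likewise. So two representatives can
  be maintained through any sequence of unions and Minkowski sums. The paths from
  a node $v$ satisfy $F(v)=\bigcup_{vv'}(\{e_{vv'}\}+F(v'))$, where $e_{vv'}$ is
  the unit vector of an arc. The realization plans below an action $c$ satisfy
  $F(c)=\{e_c\}+\sum_h\bigcup_{c'}F(c')$, where $h$ ranges over the player's
  information sets immediately following $c$, and $c'$ over the actions at $h$.

  For a matroid, find a best base $B$. If $a\cdot B\ne0$ we are done. Otherwise
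  let $B'$ be an optimal solution, if there is one. By Brualdi's
  theorem~\cite{Bru69} there is a bijection
  $\pi:B\setminus B'\to B'\setminus B$ such that each $B-e+\pi(e)$ is a base.
  None of these exchanges increases $u$, and their effects add up to $B'-B$. So
  one of them has nonzero inner product with $a$ and is at least as good as
  $B'$. It thus suffices to try all single exchanges.
\end{proof}

For two-player games over these sets, Theorem~\ref{THM:upper} gives
$\PPAD$-membership, and a polynomial time algorithm in the zero-sum case. We
finally show that its hypothesis is necessary. Let $S^+$ be the set $S$ together
with an \emph{outside option}, that is, a new vertex outside the affine hull of
$S$.

\begin{theorem}\label{THM:criterion}
  For any class of strategy sets $S$, the following are equivalent.
  \begin{enumerate}
  \item The avoidance problem is solvable in polynomial time.
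  \item A proper equilibrium is computable in polynomial time for the zero-sum
    games in which Player~1 has strategy set $S^+$ and Player~2 has two pure
    strategies.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Avoidance for $S^+$ reduces to avoidance for $S$, so the first statement
  implies the second by Theorem~\ref{THM:upper}.

  For the converse, let $u,a$ be given. Let $\tau$ be the optimal value of the
  avoidance problem, with $\tau=-\infty$ if it has no solution. The values
  $u\cdot s$ have numerators and denominators bounded by a number $M$ of
  polynomial size. Let $t$ be a rational whose reduced denominator exceeds $M$,
  so that it differs from all these values. We show how to compare $\tau$ with
  $t$.

  Consider two games with $X_2=[-1,1]$. In both, Player~1 receives
  $u\cdot s+\delta y\,(a\cdot s)$ from $s\in S$. The outside option pays
  $t+\delta y$ in the first game and $t-\delta y$ in the second. Here $\delta>0$
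  has polynomial size, and is so small that the terms involving $y$ preserve all
  strict inequalities among $t$ and the values $u\cdot s$. We apply
  Lemma~\ref{LEM:sign} to a proper equilibrium of each game.

  If $\tau<t$, the outside option is the best vertex with $\varphi\ne0$. So
  $y=-1$ in the first game and $y=1$ in the second. If $\tau>t$, the best such
  vertices are optimal solutions of the avoidance problem. If all optimal
  solutions have $a\cdot s>0$ then $y=-1$, and if all have $a\cdot s<0$ then
  $y=1$. If both signs occur, then $y>0$ would imply $y=-1$, and $y<0$ would
  imply $y=1$, so $y=0$. Thus the two games give the same $y$ exactly when
  $\tau>t$.

  Binary search and continued fractions now determine $\tau$. To find a
  solution, repeat this with $u+(\gamma,\gamma^2,\dots,\gamma^d)$, for a
  sufficiently small $\gamma>0$ of polynomial size. The new optimal value is
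  $\tau+\sum_j\gamma^js_j$, where $s_1,\dots,s_d$ are the coordinates of an
  optimal solution. Continued fractions recover them one at a time.
\end{proof}

\section{Multi-Player Games}

With three or more players the system $E(\eps)$ is no longer linear. For
potential games this causes no difficulty. The game $\Gamma_\eps$ only restricts
the strategy spaces, so it inherits the potential, and a single basis for each
player suffices.

An $n$-player polytope game is a \emph{potential game} if there is a function
$\Phi$, affine in each player's point, such that $U_i-\Phi$ does not depend on
$x_i$, for every $i$. We assume that $\Phi$ is part of the input, and can be
evaluated in polynomial time at rational points of $X_1\times\dots\times X_n$.
Properness depends only on differences of utilities, so we may take $U_i=\Phi$.

Extensive form games with common payoffs are of this kind, with
realization-equivalent pure strategies identified. So are congestion games. The
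expectation of Rosenthal's potential~\cite{Ros73} depends only on the
probability with which each player uses each resource, and it is computed by
dynamic programming over the players.

\begin{theorem}\label{THM:potential}
  Computing a pure proper equilibrium of an explicit $n$-player potential game
  is $\FP^{\NP}$-complete. Hardness holds for two players with a common utility
  function, even if mixed proper equilibria are accepted.

  For any class of potential games whose avoidance problems are solvable in
  polynomial time, the problem is in $\PLS$. This includes congestion games on
  acyclic networks and on matroids. For extensive form potential games of perfect
  recall the problem is $\PLS$-complete.
\end{theorem}

The proof has two steps. The first is the counterpart of Lemma~\ref{LEM:round}.
For a profile of bases $\mathbf{B}=(B_1,\dots,B_n)$, write
$p_\eps(\mathbf{B})=(p_\eps(B_1),\dots,p_\eps(B_n))$.

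\begin{lemma}\label{LEM:pure}
  There is $\eps^*=2^{-\poly}$ such that, whenever $p_{\eps^*}(\mathbf{B})$ is a
  Nash equilibrium of $\Gamma_{\eps^*}$, the first elements of $B_1,\dots,B_n$
  form a pure proper equilibrium of $\Gamma$.
\end{lemma}
\begin{proof}
  For $s,s'\in S_i$, the function
  \[
    \eps\mapsto\Phi\bigl(s;p_\eps(\mathbf{B})_{-i}\bigr)-\Phi\bigl(s';p_\eps(\mathbf{B})_{-i}\bigr)
  \]
  is a polynomial of degree at most $d=\sum_jd_j$. Its values at
  $\eps=\frac13,\frac14,\dots,\frac1{d+3}$ are computed in polynomial time from
  data of polynomial size. By interpolation, the size of its coefficients is
  bounded by a polynomial in $\abs{\Gamma}$, independently of $\mathbf{B}$, $s$,
  and $s'$. Clearing denominators and using~\eqref{EQ:small}, we obtain
  $\eps^*=2^{-\poly}$ such that all these polynomials have constant sign on
  $(0,\eps^*]$.

  By Lemma~\ref{LEM:greedy}, these signs alone decide whether
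  $p_\eps(\mathbf{B})$ is an equilibrium of $\Gamma_\eps$. It is therefore an
  equilibrium for all $\eps\le\eps^*$, and its limit is proper by
  Proposition~\ref{PROP:limit}. The limit consists of the first elements of the
  bases, and a mixed strategy whose mean is a vertex is pure.
\end{proof}

The second step is the lower bound. The gates of Theorem~\ref{THM:main} cannot
be used, because with a common utility every gate also acts on its own inputs.
We carry out a binary search instead, and make the mistakes that belong to later
queries so costly that they cannot affect earlier answers.

\begin{lemma}\label{LEM:common}
  Computing a proper equilibrium of an explicit two-player polytope game with a
  common utility function is $\FP^{\NP}$-hard.
\end{lemma}
\begin{proof}
  Let $a,b,D$ be as in the proof of Theorem~\ref{THM:zerosum}, and let $L\ge1$
  be least with $b<2^L$. Let $X_1$ be the section of the product of $L$ copies of
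  $\mathcal{C}(a,b)$ by the hyperplane $\sum_k(t_k+\rho_k)=1$, where the
  subscript indicates the copy. Each extreme ray of a product of pointed cones
  lies in one factor. So a vertex of $X_1$ is a vertex of $Q(a,b)$ in one copy,
  and is zero in all others.

  Let $X_2=[0,1]^L$, $W=2^{L+4}$, and $c=2^{-L-3}$. The common utility is
  $-\sum_kW^k\ell_k$, where
  \[
    \ell_k=\sigma_k+\theta_k(y)\rho_k+c\,y_k(\sigma_k-\rho_k) \enspace,\qquad
    \theta_k(y)=2^{L-k}+\sum_{j<k}2^{L-j}y_j \enspace.
  \]
  At any vertex the last term of $\ell_k$ is at most $\frac18$ in absolute
  value. At the apex and the slack vertices of copy $k$ we thus have
  $\frac38\le\ell_k\le2^L+\frac18$. By the choice of $W$, these vertices are
  strictly better than the apex and the slack vertices of any later copy, for
  every $y$.

  The coefficient of $y_k$ in the utility is
  \[
    \varphi_k=cW^k(\rho_k-\sigma_k)-2^{L-k}\sum_{l>k}W^l\rho_l \enspace.
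  \]
  It vanishes at all tight vertices and at all vertices of earlier copies. In
  copy $k$ it is positive at the apex and negative at the slack vertices. Hence
  the best vertices with $\varphi_k\ne0$ lie in copy $k$.

  We show by induction that in a proper equilibrium $y_k$ is the $k$-th of the
  $L$ binary digits of $D$. Suppose this holds for all $j<k$. Then $\theta_k$ is
  an integer, and the $k$-th digit is $1$ exactly when $D\ge\theta_k$. Up to an
  error of $\frac18$, the value of $\ell_k$ is $\theta_k$ at the apex and
  $D+\frac12$ at the best slack vertex. If $D\ge\theta_k$, the apex is strictly
  better, and Lemma~\ref{LEM:sign} gives $y_k=1$. If $D\le\theta_k-1$, a slack
  vertex is strictly better, and it gives $y_k=0$. So $y$ determines $D$, and
  Proposition~\ref{PROP:knapsack} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:potential}]
  The ranks of the sets $S_i$, and one profile of bases, are found by the greedy
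  algorithm. Given the ranks, profiles of bases can be recognized in polynomial
  time, and the objective $\Phi(p_{\eps^*}(\mathbf{B}))$ can be evaluated in
  polynomial time. If no change of a single basis increases the objective, then
  $p_{\eps^*}(\mathbf{B})$ is an equilibrium of $\Gamma_{\eps^*}$, and
  Lemma~\ref{LEM:pure} gives a pure proper equilibrium.

  With an $\NP$ oracle we find a global maximizer of the objective by binary
  search. Together with Lemma~\ref{LEM:common}, this proves
  $\FP^{\NP}$-completeness.

  Suppose next that avoidance is solvable in polynomial time. Let the $i$-th
  neighbor of $\mathbf{B}$ be obtained by replacing $B_i$ with a greedy basis for
  $\Phi(\cdot\,;p_{\eps^*}(\mathbf{B})_{-i})$. A vector representing this linear
  function on $S_i$ is computed from its values on $B_i$. By
  Lemma~\ref{LEM:greedy} the neighbor is a best possible change of $B_i$. Every
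  local optimum thus gives a pure proper equilibrium, which proves
  $\PLS$-membership. Lemma~\ref{LEM:easy} covers the listed classes.

  Hardness for extensive form games is inherited from pure Nash equilibrium. Given
  a weighted graph, let each node be a player with one information set and two
  actions. Chance picks an edge uniformly, and its endpoints move. Everyone
  receives the weight of the edge if their actions differ, and zero otherwise.
  The pure Nash equilibria are the locally maximal cuts, and finding one is
  $\PLS$-complete~\cite{SY91}.
\end{proof}

\end{document}
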